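\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ehz}{c_{_{\rm EHZ}}}
\newcommand{\act}{\mathcal{A}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A Short Disproof of Viterbo's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haim-Kislev and Ostrover that
Viterbo's volume-capacity conjecture is false in $\R^{2n}$ for every $n\geq 2$.
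The action is estimated directly from Hamilton's equations, in all dimensions
at once, without billiard theory or product formulas for capacities.
\end{abstract}

\section{Introduction and Results}

Gromov's non-squeezing theorem~\cite{gromov} shows that subsets of phase space
have a symplectic size which volume does not detect. The invariants measuring
this size were axiomatized by Ekeland and Hofer~\cite{EH}. Throughout,
$\R^{2n}=\R^n_q\oplus\R^n_p$ carries the form $\sum dp_i\wedge dq_i$, and a
convex domain is a compact convex set with nonempty interior.

\begin{definition}
A (normalized) \emph{symplectic capacity} is a function $c$ from subsets of
$\R^{2n}$ to $[0,\infty]$ which is monotone under symplectic embeddings,
satisfies $c(\alpha U)=\alpha^2c(U)$ for $\alpha>0$, and equals $\pi$ on both
the unit ball and the cylinder $\{q_1^2+p_1^2<1\}$.
\end{definition}

We work with the Hofer--Zehnder capacity, written $\ehz$ on convex domains.
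The following classical fact~\cite[Chapter 3]{HZ} is the only symplectic result
that the proof uses:
\begin{quote}
{\it $\ehz$ is a symplectic capacity. On a convex domain with smooth boundary
it equals the least action $\act(\gamma)=\int_\gamma p\,dq$ of a closed
characteristic $\gamma$ of the boundary.}
\end{quote}
In~\cite{viterbo}, Viterbo proposed that no convex domain has larger capacity
than the ball of the same volume.

\begin{conjecture}[Viterbo]\label{conj}
Every symplectic capacity $c$ and every convex domain $X\subset\R^{2n}$ satisfy
$c(X)^n\leq n!\Vol(X)$.
\end{conjecture}

The inequality holds near the ball~\cite{AB}, it holds in general up to a factor
exponential in $n$~\cite{AMO}, and a special case of it is equivalent to the
symmetric Mahler conjecture~\cite{AKO}. Nevertheless, Haim-Kislev and
Ostrover~\cite{HKO} disproved it, using a Lagrangian product of two regular
pentagons. Our purpose is to give a simpler proof of their theorem. Put
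$\Sys(X):=\ehz(X)^n/(n!\Vol(X))$.

\begin{theorem}[Haim-Kislev--Ostrover]\label{main}
Conjecture~\ref{conj} is false for each $n\geq2$. More precisely, $\R^{2n}$
contains a convex polytope $X$ with $\Sys(X)\geq\frac{3+\sqrt5}{5}>1$.
\end{theorem}

The proof in~\cite{HKO} has four steps. The capacity of a nonsmooth Lagrangian
product is identified with the length of a shortest Minkowski billiard
trajectory~\cite{AAO,rudolf}. A Bezdek--Bezdek type theorem~\cite{BB,ABKP,rudolf}
turns this into a minimization over polygons with two or three vertices. The
minimization is carried out case by case. Finally, a formula for symplectic
$2$-products~\cite{pprod} raises the dimension. The simplest treatment we know
is that of Balitskiy, Mitrofanov and Polyanskii~\cite{BMP}, for $n=2$. It keeps
the first two steps, and replaces the third by a theorem reducing the problem to
covering finitely many ``normal triangles'', which are then fitted into the
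pentagon.

The argument below needs none of these steps. We surround the polytope by level
sets of a smooth Hamiltonian $V(q)+W(p)$. On any periodic orbit, the equation for
$\dot p$ forces $q$ to cross certain facets, and the equation for $\dot q$ turns
these crossings into a lower bound for the action.

\medskip

We now describe the example. With indices taken modulo $5$, let
\[
u_k=\bigl(\cos\tfrac{2\pi k}{5},\,\sin\tfrac{2\pi k}{5}\bigr),\qquad
\varphi=2\cos\tfrac{\pi}{5}=\tfrac{1+\sqrt5}{2},\qquad a=2+\varphi .
\]
Let $K=\{x\in\R^2:\langle x,u_k\rangle\leq1\text{ for all }k\}$ be the regular
pentagon of inradius one with outer normals $u_k$. Let $T$ be the regular pentagon
of side one with vertices $w_0=0$ and $w_{k+1}=w_k+u_k$ (see Figure~\ref{fig}).
Regard $\R^2$ as the span of the first two standard basis vectors of $\R^n$, and set
\[
K_n=K\times[0,a]^{n-2}\subset\R^n_q,\qquad
T_n=\conv\bigl(T\cup\{e_3,\dots,e_n\}\bigr)\subset\R^n_p .
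\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (36:1.236)--(108:1.236)--(180:1.236)--(252:1.236)--(324:1.236)--cycle;
\draw[line width=1.8pt] (324:1.236)--(36:1.236);
\draw[line width=1.8pt] (108:1.236)--(180:1.236)--(252:1.236);
\draw[->] (0:1)--(0:1.5) node[right]{$u_0$};
\draw[->] (144:1)--(144:1.5) node[left]{$u_2$};
\draw[->] (216:1)--(216:1.5) node[left]{$u_3$};
\node at (0,0) {$K$};
\begin{scope}[shift={(3.8,-1.1)},scale=1.4]
\filldraw[fill=gray!25] (1.309,0.951)--(0.5,1.539)--(-0.309,0.951)--(0.5,0.363)--cycle;
\draw (0,0) node[left]{$w_0$}--(1,0) node[right]{$w_1$}
 --(1.309,0.951) node[right]{$w_2$}--(0.5,1.539) node[above]{$w_3$}
 --(-0.309,0.951) node[left]{$w_4$}--cycle;
\draw[dashed] (0.5,0.363)--(0,0);
\node at (0.55,0.16) {$T$};
\end{scope}
\end{tikzpicture}
\caption{Three sides of $K$, and the rhombus in $T$ spanned by $u_2$ and $u_3$.}
\label{fig}
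\end{figure}

\begin{proposition}\label{prop}
For every $n\geq2$ one has $\ehz(K_n\times T_n)\geq a$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
If $s$ is the side of $K$, then $K$ has area $5s/2$. The pentagon $T$ is similar
to $K$ with ratio $1/s$, so it has area $5/(2s)$. For $j\geq3$, the polytope $T_j$
is a pyramid of height one over $T_{j-1}$, and hence
$n!\Vol(T_n)=2\Vol(T)=5/s$. Thus $n!\Vol(K_n\times T_n)=\frac{25}{2}a^{n-2}$, and
Proposition~\ref{prop} gives
\[
\Sys(K_n\times T_n)\geq\frac{2a^2}{25}=\frac{3+\sqrt5}{5}>1. \qedhere
\]
\end{proof}

Proposition~\ref{prop} is proved in Section~\ref{sec-dyn}, from a lemma established
in Section~\ref{sec-soft}. Two complements, not needed for the theorem, appear in
Section~\ref{sec-exact}: the bound is an equality, and the same argument gives the
ratio $\bigl(\frac{3+\sqrt5}{5}\bigr)^{\lfloor n/2\rfloor}$ obtained in~\cite{HKO}.

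\subsection{Discussion}

\noindent{\bf (i) The Example.}
Up to a translation, a sign and a rescaling of each factor, $K\times T$ is the
domain of~\cite{HKO}. Raising the dimension by taking a Cartesian product in one
factor and a convex hull in the other is also an idea from~\cite[\S1.1]{HKO}.
There the capacity of the resulting polytope comes from a separate product
formula; here the extra dimensions add one short case to the proof.

\medskip

\noindent{\bf (ii) The Method.}
The closest earlier work is~\cite[\S6.1]{BMP}. Its normal triangles have angles
$\frac\pi5,\frac\pi5,\frac{3\pi}5$, and the rhombus in Figure~\ref{fig} is a
union of two triangles of this shape. So the underlying fact about the pentagon
is already there. That the normals at the bounce points of a closed trajectory are
positively dependent is a standard observation in billiard theory~\cite{BB,AKO},
and replacing a wall by a potential is a classical device~\cite{BG}. The
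contribution of this note is to combine these ingredients into an estimate that
holds for every periodic orbit of a smooth system. No shortest orbit has to be
found or simplified, and no limit of orbits is taken.

\section{Soft walls}\label{sec-soft}

Fix a smooth convex function $\psi:\R\to\R$ with $\psi=0$ on $(-\infty,0]$ and
$\psi'>0$ on $(0,\infty)$. Let $Q\subset\R^n_q$ and $P\subset\R^n_p$ be convex
polytopes with nonempty interior, and let $\langle q,\nu_i\rangle\leq b_i$ be the
facet inequalities of $Q$. Define
\[
V(q)=\sum_i\psi\bigl(\langle q,\nu_i\rangle-b_i\bigr),
\]
and define $W(p)$ in the same way from the facets of $P$. The function
$H=V(q)+W(p)$ is smooth, convex and nonnegative, and it vanishes exactly on
$Q\times P$. A convex function has no critical points other than its minima, so
for $\varepsilon>0$ the set $D_\varepsilon=\{H\leq\varepsilon\}$ is a convex domain
with smooth boundary. The closed characteristics of $\partial D_\varepsilon$ are
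the periodic solutions $\gamma=(q,p):\R/\tau\mathbb Z\to\{H=\varepsilon\}$ of
\begin{equation}\label{ham}
\dot q=\nabla W(p),\qquad \dot p=-\nabla V(q),
\end{equation}
and $\act(\gamma)=\int_0^\tau\langle p,\dot q\rangle\,dt$. Given $\alpha>1$, the
$\alpha$-dilate of $Q\times P$ about an interior point contains $D_\varepsilon$
for all small $\varepsilon$. Hence \emph{a common lower bound for the actions of
these solutions, over all $\varepsilon>0$, is a lower bound for $\ehz(Q\times P)$.}

Say that $\gamma$ \emph{crosses} the $i$-th facet of $Q$ if
$\langle q(t),\nu_i\rangle>b_i$ for some $t$, and write $\osc f=\max f-\min f$.

\begin{lemma}\label{lem}
Let $\gamma=(q,p)$ be a periodic solution of~\eqref{ham} on which $H>0$.
\begin{enumerate}
\item[(a)] There are numbers $\mu_i\geq0$, not all zero, such that
$\sum\mu_i\nu_i=0$, and $\mu_i>0$ exactly when $\gamma$ crosses the $i$-th facet.
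\item[(b)] If $P$ contains a possibly degenerate parallelogram
$y+[0,1]v+[0,1]v'$, then
\[
\act(\gamma)\geq\osc\langle v,q\rangle+\osc\langle v',q\rangle .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\mu_i=\int_0^\tau\psi'(\langle q,\nu_i\rangle-b_i)\,dt$, so that
$\sum\mu_i\nu_i=-\int_0^\tau\dot p\,dt=0$. If no facet were crossed, $p$ would be
constant. Then $\dot q$ would be constant, hence zero by periodicity, and $H$ would
have a critical point with $H>0$, which is impossible.

(b) For each $z\in P$, convexity of $W$ gives
$\langle p-z,\dot q\rangle=\langle p-z,\nabla W(p)\rangle\geq W(p)-W(z)\geq0$.
Maximizing $\langle z,\dot q\rangle$ over the parallelogram, we get
\[
\langle p,\dot q\rangle\geq\langle y,\dot q\rangle
+\langle v,\dot q\rangle_++\langle v',\dot q\rangle_+ ,
\]
where $r_+=\max\{r,0\}$. Integrate over a period. The first term on the right
contributes zero, and $\int_0^\tau(\dot f)_+\,dt\geq\osc f$ for every smooth
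$\tau$-periodic function $f$.
\end{proof}

\section{The Periodic Orbits around $K_n\times T_n$}\label{sec-dyn}

We need two facts about the pentagons. For every $k$,
\begin{equation}\label{facts}
u_{k+2}+u_{k+3}=-\varphi u_k
\qquad\text{and}\qquad
w_k+[0,1]u_k+[0,1]u_{k+1}\subset T .
\end{equation}
The first holds because $2\cos\frac{4\pi}5=-\varphi$. For the second, three
vertices of the rhombus are $w_k,w_{k+1},w_{k+2}$. The fourth, $w_k+u_{k+1}$, lies
on the diagonal from $w_k$ to
$w_{k+3}=w_k-u_{k+3}-u_{k+4}=w_k+\varphi u_{k+1}$, since $\varphi>1$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop}}]
Apply Section~\ref{sec-soft} with $Q=K_n$ and $P=T_n$. It suffices to show that
$\act(\gamma)>a$ for each $\gamma$ as in Lemma~\ref{lem}. The facet normals of
$K_n$ are $u_0,\dots,u_4$ and $\pm e_3,\dots,\pm e_n$.

Suppose that $\gamma$ crosses a facet with normal $\pm e_j$. By part~(a) of the
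lemma it also crosses the opposite facet, so $\osc q_j>a$. The segment $[0,e_j]$
lies in $T_n$, and part~(b) with $y=v'=0$ and $v=e_j$ gives $\act(\gamma)>a$.

Otherwise part~(a) reads $\sum_{k=0}^4\mu_ku_k=0$. The orbit cannot miss two
adjacent sides of the pentagon, because the other three normals all have positive
inner product with the middle one of the three. The sides it misses are therefore
contained in a pair $\{k-1,k+1\}$, and it crosses the sides $k$, $k+2$ and $k+3$.
For these three indices $j$, choose a point $x_j$ on the curve $q$ with
$\langle u_j,x_j\rangle>1$. By~\eqref{facts} we may use part~(b) with $v=u_{k+2}$
and $v'=u_{k+3}$, and we obtain
\begin{align*}
\act(\gamma)&\geq\langle u_{k+2},x_{k+2}-x_k\rangle+\langle u_{k+3},x_{k+3}-x_k\rangle\\
&=\langle u_{k+2},x_{k+2}\rangle+\langle u_{k+3},x_{k+3}\rangle
+\varphi\langle u_k,x_k\rangle\;>\;2+\varphi=a. \qedhere
\end{align*}
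\end{proof}

\subsection{The Exact Value and Larger Ratios}\label{sec-exact}

\begin{remark}\label{rem-exact}
Equality holds in Proposition~\ref{prop}. On $K_n$ one has
$-2/\varphi\leq q_1\leq1$, by the first identity in~\eqref{facts} with $k=0$. On
$T_n$ the coordinate $p_1$ ranges over an interval of length
$1+2\cos\frac{2\pi}5=\varphi$. So $K_n\times T_n$ projects into a rectangle of
area $\varphi+2=a$ in the $(q_1,p_1)$-plane. Such a rectangle has an
area-preserving embedding into any disc of larger area, whence
$c(K_n\times T_n)\leq a$ for every capacity $c$. The pentagons of~\cite{HKO} have
circumradius one, which multiplies the capacity by
$\cos\frac\pi5\cdot2\sin\frac\pi5=\cos\frac\pi{10}$. This recovers the value
$2\cos\frac{\pi}{10}\,(1+\cos\frac\pi5)$ of~\cite[Proposition 1.4]{HKO}.
\end{remark}

\begin{remark}
Write $n=2m+r$ with $r\in\{0,1\}$, and split $\R^n=(\R^2)^m\oplus\R^r$. Let
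$Q=K^m\times[0,a]^r$. Let $P$ be the convex hull of one copy of $T$ in each of the
$m$ planes, together with $e_n$ if $r=1$. The relation in Lemma~\ref{lem}(a) holds
in each summand separately. Applying the proof of Proposition~\ref{prop} in a
summand where some facet is crossed, and then the projection of
Remark~\ref{rem-exact}, gives $\ehz(Q\times P)=a$. The normalized volume $d!\Vol_d$
is multiplicative when one takes the convex hull of convex domains that contain
the origin and lie in orthogonal subspaces. Hence $n!\Vol(Q\times P)=(25/2)^ma^r$,
and
\[
\Sys(Q\times P)=\Bigl(\frac{3+\sqrt5}{5}\Bigr)^{\lfloor n/2\rfloor}.
\]
\end{remark}

\end{document}
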